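\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\CV}{{\cal V}}

\begin{document}

\begin{center}
{\LARGE The Flattest Monodromy on Nil Manifolds:\\[1ex] $\phi^{2/7}$ Inflation and Gravity Waves}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
We determine the flattest power law that the monodromy of a homogeneously wrapped probe brane can generate on a six-dimensional Nil manifold. For every such manifold, left-invariant metric and wrapped subgroup, a potential growing asymptotically as $\phi^p$ along a slow-roll trajectory has $p\ge 2/7$. A D4-brane on an explicit manifold attains this value in a curved valley, which we show is an attractor of the homogeneous DBI and Friedmann equations. It gives $r=1-n_s\approx 0.023$ at 50 e-foldings. This is below the current limit on tensor modes, which excludes the $\phi^{2/3}$ model. We also obtain a $\phi^{2/5}$ attractor and, on a Sol manifold, a plateau with $n_s\approx0.970$ and $r\approx0.009$. The closed string moduli are held fixed; we do not construct a vacuum that stabilizes them.

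\tableofcontents

\section{Introduction and Motivation}

Observable tensor modes from single-field inflation require a field excursion of at least Planckian size \cite{Lyth}, so they probe the UV completion of gravity. Silverstein and Westphal \cite{SW} obtained such an excursion from a D4-brane on a twisted torus. The brane lengthens with each circuit of the manifold, and its DBI action gives $V\propto\phi^{2/3}$. Gur-Ari \cite{GurAri} classified the potentials for branes in the fibre of a $T^5$ bundle over a circle. He found $V\propto\phi^p$ with
\be\label{list}
p=\tfrac23,\ 1,\ \tfrac65,\ \tfrac43,\ \tfrac{10}7,\ \tfrac32,\ 2 .
\ee
With at most 60 e-foldings, each of these has $r\ge0.044$, while the data now require $r<0.034$ \cite{BK,Data}. A candidate $\phi^{2/5}$ potential was also proposed in \cite{SW}. There the brane follows a prescribed path along KK fivebranes, partly in a direction on which its own potential does not depend.

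Much subsequent work has concerned axion monodromy \cite{MSW} and its flattening by heavy fields or fluxes \cite{Dong,Powers,Flux}. The powers in \cite{Powers} go down to $2/3$, flux flattening reaches $r\approx0.04$ \cite{Flux}, and a recent construction with stabilized K\"ahler moduli reaches $r\approx0.047$ \cite{LVS}. Smaller $r$ can be arranged in field theory, through running kinetic terms or strong gauge dynamics \cite{Takahashi,Harigaya,Pure}. Among monomials, the CMB and BAO data favor a power near $1/3$ \cite{Data}.

In this paper we ask how flat a potential the geometry alone can produce. The list (\ref{list}) arises from branes with one position modulus in the potential. With several such moduli, the stretching caused by motion in one direction can be cancelled by a much longer motion in another, and the brane rolls along a long, curved valley.\footnote{The use of a valley to lengthen the inflaton trajectory is familiar from two-axion models such as \cite{Dante}. Here its shape is dictated by a Lie algebra, and it changes the power $p$.} We show that this lowers the power to $2/7$, and that no homogeneous brane on a six-dimensional Nil manifold does better asymptotically. A simpler manifold gives $p=2/5$ with no defect to guide the brane. We also find a finite plateau on a Sol manifold, a class for which \cite{SW} found only quadratic potentials.

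We work with a probe brane in a fixed, unwarped geometry, with constant dilaton and no fluxes coupling to the brane. This is the approximation in which (\ref{list}) was derived. The moduli stabilization proposed for the original model has met serious obstructions \cite{GurAri,Andriot}, and we do not supply a replacement. We return to this in \S\ref{sec:moduli}.

\section{Towards Flatter Potentials on Twisted Tori}

\subsection{The Compactification Manifold}\label{sec:manifold}

By a Nil manifold we mean a quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a left-invariant metric. Our main example has the Lie algebra $\g$ with nonzero brackets
\be\label{alg}
\begin{gathered}
{}[e_1,e_j]=e_{j+1}\quad(j=2,3,4,5),\qquad [e_2,e_3]=e_5,\\
[e_2,e_4]=[e_2,e_5]=e_6,\qquad [e_3,e_4]=-e_6 .
\end{gathered}
\ee
The only Jacobi identities with nonzero terms are those for $(e_1,e_2,e_3)$ and $(e_1,e_2,e_4)$, and both hold. We take the $e_j$ orthogonal with lengths $L_j$, and write $\hat e_j=e_j/L_j$.

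To compactify, choose an integer $M\ge1$ and put $\bar e_j=M^{-d_j}e_j$ with $d=(1,1,2,3,4,5)$. Writing $(a,b)=aba^{-1}b^{-1}$, define
\be
t_1=\exp\bar e_1,\qquad t_2=\exp(\bar e_2-\tfrac1{12}\bar e_4),\qquad t_{j+1}=(t_1,t_j)\quad(j=2,\dots,5).
\ee
The Baker--Campbell--Hausdorff formula gives
\be
\begin{gathered}
\log t_3\equiv\bar e_3+\tfrac12\bar e_4+(\tfrac M2+\tfrac1{12})\bar e_5,\qquad
\log t_4\equiv\bar e_4+\bar e_5\pmod{\mathbb R\bar e_6},\\
\log t_5=\bar e_5+\tfrac32\bar e_6,\qquad \log t_6=\bar e_6,\\
(t_2,t_3)=t_5^M,\qquad (t_2,t_4)=t_6^{M+1},\qquad (t_2,t_5)=t_6 .
\end{gathered}
\ee
Thus $t_4,t_5,t_6$ generate a normal subgroup $\mathbb Z^3$ of $\Gamma=\langle t_1,t_2\rangle$, and the quotient is the integer Heisenberg group. The space $\Gamma\backslash G$ is a $T^3$ bundle over a Nil 3-manifold of the kind used in \cite{SW}. As an iterated circle bundle it has circles of length $L_j/M^{d_j}$, and its volume is $\CV=M^{-16}\prod_jL_j$.

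\subsection{Dynamics of wrapped branes}\label{sec:dyn}

Consider now any six-dimensional Nil manifold. Let $\h\subset\g$ be a subalgebra of dimension $k$, with $1\le k\le5$, such that $\Gamma$ meets $\exp\h$ in a lattice. A spacetime-filling brane of tension $T$ can wrap the image of $(\exp\h)g$ for any $g\in G$. We call these branes homogeneous. Their potential energy is
\be
V=T|w|,\qquad w=\Ad_{g^{-1}}\xi ,
\ee
where $\xi\in\Lambda^k\h$ is normalized so that $|\xi|$ is the wrapped volume at $g=1$. Monodromy is the change in $w$ under $g\to\gamma g$ with $\gamma\in\Gamma$.

The velocity of the brane is $v=g^{-1}\dot g$. By a reparametrization we take it normal to the brane. Then
\be\label{Adef}
\dot w=A_wv\equiv-\ad_vw,\qquad \frac{\dot V}V=K\cdot v,\qquad K=\frac{A_w^{T}w}{|w|^2},
\ee
where $K$ is minus the mean curvature vector of the cycle. In an FRW background the DBI Lagrangian and the Friedmann equation are
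\be\label{DBI}
{\cal L}=-a^3V\sqrt{1-|v|^2},\qquad 3\MP^2H^2=\rho+\Lambda,\qquad \rho=\frac V{\sqrt{1-|v|^2}} .
\ee
The constant $\Lambda$ is the vacuum energy of all other sources. We assume $|\Lambda|\le\min V$, and set $\Lambda=0$ in numerical estimates unless we say otherwise.

This is a consistent truncation of the DBI equations. Left multiplication by $\exp\h$ is an isometry of $G$ acting transitively on the brane, so the equation of motion is the same at all its points.

Under $g\to ge^\eta$ we have $\delta v=\dot\eta+[v,\eta]$ and $\delta V=VK\cdot\eta$. Hence $a^{-3}\partial_t(a^3\rho v)=\rho\ad_v^Tv-V^2K/\rho$, which gives
\be\label{eom}
\dot v=\ad_v^Tv-(1-|v|^2)(3Hv+K),\qquad \dot\rho=-3H\rho|v|^2 .
\ee
At small velocity the kinetic term is $\frac12V|v|^2$. Slow-roll trajectories are gradient lines of $V$ in this metric. If $\phi$ is the canonical distance along such a line, then
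\be\label{eps}
\frac{dV}{d\phi}=\sqrt V\,|K|,\qquad \epsilon\equiv\frac{\MP^2}{2V^2}\Big(\frac{dV}{d\phi}\Big)^2=\frac{\MP^2|K|^2}{2V}.
\ee

\subsection{The curvature-induced potential}

\subsubsection{A lower bound on the power}\label{sec:bound}

By (\ref{eps}), a flat potential requires a large cycle with small mean curvature. The following statement limits this possibility.

\medskip
{\it Fix a six-dimensional Nil manifold and a homogeneous brane with nonconstant $V$. Let $m$ be the rank of $A_\xi$. Then $m\le5-k$, and there is a constant $c>0$ such that
\be\label{bound}
|K|\ \ge\ c\,|w|^{-n},\qquad n=\min(m,3),
\ee
at every position of the brane with $|w|$ sufficiently large.}
\medskip

Here and below $c$ and $C$ denote positive constants that may change from line to line. Given (\ref{bound}), eq.~(\ref{eps}) yields $dV^{n+1/2}/d\phi\ge c$. So on any gradient line along which $V\to\infty$ we eventually have $V\ge c\,\phi^{2/(2n+1)}$, and any asymptotic power obeys
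\be\label{pbound}
p\ \ge\ \frac2{2n+1}\ \ge\ \frac27 .
\ee
For $m=1$ this gives $p\ge2/3$, in agreement with (\ref{list}).

To derive (\ref{bound}), note first that
\be\label{equiv}
A_w=\Ad_{g^{-1}}\circ A_\xi\circ\Ad_g ,
\ee
so $A_w$ has rank $m$ everywhere. In a nilpotent algebra the normalizer of a proper subalgebra $\h$ is strictly larger than $\h$. It acts on $\h$ with zero trace and so annihilates $\xi$. Therefore $m\le5-k\le4$.

Let $\lambda_1\ge\dots\ge\lambda_m>0$ be the nonzero singular values of $A_w$, and let $w_T$ be the projection of $w$ onto the image of $A_w$. By (\ref{Adef}),
\be\label{Klambda}
|K|\ge\lambda_m\,|w_T|/|w|^2 .
\ee
We bound the two factors in turn.

We claim that $|w_T|\ge|w|/2$ for large $|w|$. In exponential coordinates $w$ is a polynomial in $g$, so the set where this inequality fails is semialgebraic. Suppose $|w|$ is unbounded on that set. We use two standard facts \cite{BCR}: a semialgebraic map has a semialgebraic section over its image, and a semialgebraic function of one variable has a convergent Puiseux expansion at infinity. The first gives a curve $g(u)$ in the set with $|w|=u$ for all large $u$. The second gives $w=bu+o(u)$ and $dw/du=b+o(1)$ for a unit vector $b$. Since $dw/du$ lies in the image of $A_w$, we obtain $|w_T|/|w|\to1$, a contradiction.

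Next, $\lambda_1\cdots\lambda_m$ is the norm of $\Lambda^mA_w$. By (\ref{equiv}), this tensor ranges over the orbit of the nonzero tensor $\Lambda^mA_\xi$ in a unipotent representation of $G$. By Engel's theorem there is a basis in which $G$ acts by lower triangular matrices with unit diagonal. The first nonzero component of a vector is then constant along its orbit. Hence $\lambda_1\cdots\lambda_m\ge c$. Since $A_w$ is linear in $w$, each $\lambda_i\le C|w|$, and so
\be
\lambda_m\ge c\,|w|^{1-m}.
\ee
Together with (\ref{Klambda}), this proves (\ref{bound}) for $m\le3$.

For $m=4$ we must gain one more power. Now $k=1$ and $A_w=\ad_w$. Its kernel is two-dimensional and is spanned by $w$ and a nonzero central element $e_*$. Its image lies in $[\g,\g]$. A nonabelian nilpotent algebra needs at least two generators, so $\dim[\g,\g]\le4$ and the image is all of $[\g,\g]$.

The group acts trivially on the line $\Lambda^4[\g,\g]$. We may therefore regard $\Lambda^4A_w$ as a 4-form on $\g$ annihilated by $w$ and $e_*$. It is a nonzero multiple of $\iota_w\iota_{e_*}{\rm vol}$, and the multiple is constant because both forms transform in the same way under $G$. Let $\bar w$ be the part of $w$ orthogonal to $e_*$. Then $\lambda_1\lambda_2\lambda_3\lambda_4=c|\bar w|$. Also $\ad_w=\ad_{\bar w}$, so $\lambda_i\le C|\bar w|$. Thus
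\be
\lambda_4\ge c\,|\bar w|^{-2}\ge c\,|w|^{-2},
\ee
and (\ref{Klambda}) gives $|K|\ge c|w|^{-3}$. This completes the proof.

\subsubsection{The main example: a valley with a $\phi^{2/7}$ potential}\label{sec:main}

Wrap a D4-brane on the cycle $t_1$ of the manifold in \S\ref{sec:manifold}. We absorb the factor $1/M$ in $\xi=\bar e_1$ into $\tau=T/M$, so that
\be
V=\tau|w|,\qquad w=e_1+x\,e_3+w_4e_4+w_5e_5+w_6e_6 .
\ee
For $v=\sum v_je_j$, the equation $\dot w=[w,v]$ reads
\be\label{kin}
\begin{aligned}
\dot x&=v_2,\qquad \dot w_4=v_3-xv_1,\qquad \dot w_5=v_4-w_4v_1-xv_2,\\
\dot w_6&=v_5-w_5v_1-(w_4+w_5)v_2+w_4v_3-xv_4 .
\end{aligned}
\ee
All values of $(x,w_4,w_5,w_6)$ can be reached, and $m=4$.

The first equation is the monodromy of \cite{SW}: motion along $e_2$ stretches the brane along $e_3$. Here that motion also stretches it along $e_5$, unless it moves $x$ times as far along $e_4$. This in turn stretches it along $e_6$, unless it moves $x$ times farther still along $e_5$. The valley $w_4=w_5=w_6=0$ is therefore traced out by
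\be\label{valley}
v=\dot x\,(e_2+xe_4+x^2e_5).
\ee
At large $x$ the distance travelled is $s\simeq L_5x^3/3$, while $V\simeq\tau L_3x$. Along the valley the Lagrangian becomes
\be\label{onefield}
{\cal L}_0=-a^3V_0(s)\sqrt{1-\dot s^2},\qquad V_0(s)=\tau L_3\,(3s/L_5)^{1/3}.
\ee
The canonical field is $\phi=\int\sqrt{V_0}\,ds=\frac27L_5\sqrt{\tau L_3}\,x^{7/2}$, and so
\be\label{pot}
V_0=\mu^{26/7}\phi^{2/7},\qquad \mu^{26/7}=(\tau L_3)^{6/7}\Big(\frac7{2L_5}\Big)^{2/7}.
\ee
We prove in \S\ref{sec:attractor} that the brane follows this valley and obeys (\ref{onefield}), with no hierarchy among the $L_j$.

We can check at once that (\ref{bound}) is saturated. Set
\be
w_4=0,\qquad w_5=L_3^2/L_5^2,\qquad w_6=L_3^2/(L_6^2x).
\ee
Then (\ref{kin}) gives, for every $v$,
\be
|w|^2K\cdot v=w\cdot\dot w=\frac{L_3^2}{x}\,\big[v_5-w_5(v_1+v_2)\big].
\ee
Hence $|K|=O(|w|^{-3})$ as $x\to\infty$, and the exponent in (\ref{bound}) cannot be improved.

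\subsubsection{A variant with $V\propto\phi^{2/5}$}\label{sec:variant}

Keep only the brackets $[e_1,e_2]=e_3$ and $[e_1,e_4]=[e_2,e_3]=e_5$. The resulting manifold is a circle times a $T^3$ bundle over $T^2$. The fibre directions are $e_1,e_3,e_5$. The commuting monodromies $\exp\ad_{e_2}$ and $\exp\ad_{e_4}$ preserve the lattice spanned by $e_1$, $e_3+\frac12e_5$ and $e_5$.

A D4-brane on $e_1$ has $w=e_1+xe_3+w_5e_5$, with $\dot x=v_2$ and $\dot w_5=v_4-xv_2$. Along the valley $w_5=0$ we find
\be\label{twofifths}
s\simeq\tfrac12L_4x^2,\qquad V_0=TL_3(2s/L_4)^{1/2}\ \propto\ \phi^{2/5}.
\ee
This saturates (\ref{pbound}) for $m=2$. Unlike the main example, this manifold admits an O6 involution (\S\ref{sec:moduli}).

\subsubsection{Sol manifolds: a plateau}\label{sec:sol}

The bound (\ref{pbound}) concerns asymptotic powers on Nil manifolds. Over a finite range, other twisted tori allow still flatter potentials. Take a flat $T^2$ times ${\rm Sol}\times S^1$, with the sheared metric
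\be\label{solmetric}
ds^2=L_z^2dz^2+L^2\big[dx_0^2+(e^{-z}dx_1-\kappa\,dx_0)^2+e^{2z}dx_2^2\big].
\ee
Here $x_0$ has unit period. The pair $(x_1,x_2)$ is identified by the lattice of unit covolume formed by the points $5^{-1/4}(\beta,\beta')$, where $\beta\in\mathbb Z[\frac{1+\sqrt5}2]$ and $\beta'$ is its conjugate. Multiplication by the unit $\frac{3+\sqrt5}2$ preserves this lattice, so $z$ can be given the period $\ln\frac{3+\sqrt5}2\approx0.962$.

Wrap a D4-brane on the fibre cycle $(1,5^{-1/4},5^{-1/4})$, with no momentum along the fibre or the $T^2$. Its Lagrangian is exactly $-a^3V\sqrt{1-L_z^2\dot z^2}$. After a shift of the origin of $z$,
\be\label{solpot}
V=V_\infty\sqrt{(1-e^{-z})^2+\frac1{\kappa^2}+\frac{e^{2z}}{5\kappa^4}},\qquad V_\infty=TL\kappa .
\ee
At very large $z$ this becomes the quadratic potential of \cite{SW,GurAri}. For $\kappa\gg1$, however, there is a window $\kappa z\gg1$, $e^{3z}\ll5\kappa^4$ in which $V$ and its slope are those of $V_\infty(1-e^{-z})$.

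Put $\alpha=V_\infty L_z^2/\MP^2$ and use $d\phi=L_z\sqrt V\,dz$. In this window $\epsilon$ and the remaining number of e-foldings $N=\MP^{-2}\int V\,d\phi/V_{,\phi}$ are
\be\label{solsr}
\epsilon=\frac{e^{-2z}}{2\alpha(1-e^{-z})^3},\qquad N=2\alpha(\sinh z-z),
\ee
where we drop a fraction of an e-folding at the end of inflation. The potential interpolates between $\phi^{2/3}$ at small $z$ and an exponential plateau of the Starobinsky type \cite{Star}.

\subsection{Consistency Conditions and Specific Results}\label{sec:numbers}

In units with $2\pi\sqrt{\alpha'}=1$ we have $T=2\pi/g_s$ and $\MP^2=4\pi\CV/g_s^2$. For a slowly rolling D4-brane of length $\ell$, the Hubble rate and the scalar amplitude $A_s=V/(24\pi^2\epsilon\MP^4)$ obey
\be\label{norm}
6H^2=\frac{g_s\ell}{\CV},\qquad A_s\,r=\frac{g_s^3\ell}{12\pi^3\CV^2},
\ee
with $r=16\epsilon$. In the main example $\ell\simeq L_3x/M$ and $14N\simeq1/\epsilon\simeq6H^2L_5^2x^6$.

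We impose two conditions. The first, taken from \cite{SW}, is that $V$ stay below the curvature term ${\cal U}=\frac12\MP^2|{\cal R}|$ in the moduli potential. On a Nil manifold ${\cal R}=-\frac12\sum_{i<j}|[\hat e_i,\hat e_j]|^2$, and for (\ref{solmetric}) we have ${\cal R}=-(2+\kappa^2/2)/L_z^2$. The second, derived in \S\ref{sec:bending}, is stability against bending. Together they read
\be\label{conds}
V<{\cal U},\qquad f\ell<2\pi,
\ee
where $f=L_3/(L_1L_2)$ in the Nil examples and $f=\kappa/L_z$ in the Sol example.

Both conditions can be met with $A_s\approx2.1\times10^{-9}$, with all circles longer than the string length, and at weak coupling. The leading-order formulas above give:
\begin{center}
\begin{tabular}{l|c|c}
 & main example & Sol example\\ \hline
geometry & $M=1$, $L_2=6$, other $L_j=3$ & $\kappa=15$, $L_z=110$, $L=2$\\
$\CV$ & $1458$ & $3390$ ($T^2$ of area 4)\\
$g_s$ & $0.128$ & $0.144$\\
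position at horizon exit & $x=6.05$ & $z=2.5$\\
$N$ & $50$ & $55$\\
$\phi/\MP$ & $5.4$ & $5.4$\\
$V/{\cal U}$ & $0.006$ & $0.12$\\
$f\ell/2\pi$ & $0.48$ & $0.60$
\end{tabular}
\end{center}
Since $x$ is only moderately large in the first column, its entries are estimates. For comparison, the $\phi^{2/3}$ model on ${\rm Nil}_3\times T^3$ with the same radii, $N$ and $A_s$ needs $x\approx35$. This exceeds the bending limit, which for these radii is $x<4\pi$.

\subsubsection{A parametric limit}\label{sec:param}

At fixed geometry, (\ref{conds}) eventually fails as $x$ grows. To see that it is compatible with arbitrarily large $x$, drop the normalization of $A_s$ and take
\be
L_j=M^6,\qquad g_s=1/M,\qquad x=M,\qquad M\to\infty .
\ee
The shortest circle has length $M$. Also $\CV=M^{20}$, $\ell=M^6$, ${\cal R}=-4M^{-12}$ and $6H^2=M^{-15}$. It follows that
\be
N=\frac{M^3}{14},\qquad \frac\phi\MP=\frac{\sqrt2}7M^{3/2},\qquad \frac V{\cal U}=\frac1{4M^3},\qquad f\ell=1 .
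\ee
Inflation ends at $x\sim M^{4/7}$, so all of it takes place in the $\phi^{2/7}$ regime. The field range diverges while the coupling, the curvature and $V/{\cal U}$ go to zero.

\section{Theory Foregrounds: Analysis of Corrections}

\subsection{Motion Transverse to the Valley}\label{sec:attractor}

The derivation of (\ref{onefield}) ignored three transverse fields, whose kinetic terms mix with the inflaton. We now control them using the full equations (\ref{DBI}) and (\ref{eom}). The central direction $e_6$ is an isometry. Its momentum density redshifts as $a^{-3}$, and we set it to zero, so that $v$ is orthogonal to both $w$ and $e_6$.

Define $q_j=w_j/x$ for $j=4,5,6$, and $|q|^2=\sum_jL_j^2q_j^2/L_3^2$. Extend $s$ away from the valley by
\be\label{sdef}
\frac s{L_5}=\frac{x^3}3+x^2\Big(q_5-\frac{q_4^2}2\Big)+x\Big(q_6-q_4q_5+\frac{q_4^3}3\Big).
\ee
For $|q|\le1$ and large $x$, we use $(s,q)$ as coordinates. Let $a^3P$ be the momentum conjugate to $s$. Split $v=v_\parallel\hat e_5+v_\perp$ orthogonally, and measure the departure from single-field motion by
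\be
E=|q|^2+|v_\perp|^2+x^{-2}.
\ee
We will establish the following.

\medskip
{\it Consider an interval on which $\ddot a>0$, $0<HL_1\le1$, $|q|\le1$, and $x$ exceeds a sufficiently large constant. With $\rho_0=(V_0^2+P^2)^{1/2}$, the equations of motion of (\ref{onefield}) hold up to errors of order $E$:
\be\label{reduced}
\rho=\rho_0(1+O(E)),\qquad \dot s=\frac P{\rho_0}+O(E),\qquad \dot P+3HP=-\frac{V_0V_0'}{\rho_0}(1+O(E)).
\ee
Moreover there is a function $W$ with $cE\le W\le CE$ such that
\be\label{lyap}
\frac{dW}{d\ln a}\le-\Big(c-\frac C{Hs}\Big)W+\frac C{x^2}.
\ee
All constants depend only on the ratios of the $L_j$.}
\medskip

The method is to subtract the single-field energy from the total, as in the theory of strong constraining forces \cite{Bornemann}, and then to add a small virial term, as is standard for damped oscillators.

\subsubsection{The single-field equations}

The condition $\ddot a>0$ says that $-\dot H/H^2=\frac32|v|^2\rho/(\rho+\Lambda)<1$. For large $x$ we have $|\Lambda|\le\rho/8$. Hence $|v|^2<3/4$, $V\le\rho\le2V$ and $|\dot H|\le H^2$. We will often use $x^{-2}\le\sqrt E/x\le E$.

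From (\ref{kin}) and (\ref{sdef}) we obtain the exact relations
\be\label{sq}
\begin{aligned}
\dot s/L_5&=v_5-(q_5-q_4^2)v_3-q_4v_4+(q_4q_5-\tfrac23q_4^3)v_2,\\
\dot q_4&=-v_1+(v_3-q_4v_2)/x,\\
\dot q_5&=-v_2-q_4v_1+(v_4-q_5v_2)/x,\\
\dot q_6&=-v_4-q_5v_1-(q_4+q_5)v_2+q_4v_3+(v_5-q_6v_2)/x .
\end{aligned}
\ee
The definition (\ref{sdef}) was chosen to remove all positive powers of $x$ from the first line. In particular,
\be\label{est1}
\dot s=v_\parallel+O(E),\qquad \dot q=O(|v_\perp|+1/x).
\ee
The potential is $V=\tau L_3x\,(1+|q|^2+L_1^2/(L_3x)^2)^{1/2}$. We also have $3s=L_5x^3(1+O(|q|/x))$ and $\partial_xs=L_5x^2(1+O(|q|/x))$. Therefore
\be\label{est2}
V^2-V_0^2=V_0^2\big(|q|^2+O(\sqrt E/x)\big),\qquad \partial_s\ln V=\frac{1+O(E)}{3s}.
\ee

By (\ref{kin}), a velocity that produces $\dot s=1$ and $\dot q=0$ is
\be
\begin{aligned}
Z&=\frac{e_2+q_4e_3+(x+q_5)e_4+\big(x^2+x(2q_5-q_4^2+q_4)+q_6\big)e_5}{\partial_xs}\\
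&=\frac1{L_5}\Big(e_5+\frac{e_4+q_4e_5}x+O(x^{-2})\Big).
\end{aligned}
\ee
Its ambiguity by multiples of $w$ and $e_6$ drops out of $P=\rho\,v\cdot Z$. Thus
\be\label{est3}
P=\rho\,\big(v_\parallel+O(\sqrt E/x)\big).
\ee

We also need the dependence of the kinetic term on $s$. The linear map $v\mapsto(\dot s,\dot q)$ in (\ref{sq}) is polynomial in $q$ and $1/x$. Its kernel is spanned by $w/x$ and $e_6$, including at $1/x=0$. Its inverse on the orthogonal complement is therefore smooth, and $|v|^2$ is a smooth function $h(1/x,q,\dot s,\dot q)$ up to $1/x=0$.

At $q=\dot q=0$, eq.~(\ref{valley}) gives
\be
h=\dot s^2\Big(1+\frac{L_4^2}{L_5^2x^2}+\frac{L_2^2}{L_5^2x^4}\Big),
\ee
which has no term linear in $1/x$. Hence $\partial h/\partial(1/x)=O(1/x+|q|+|\dot q|)=O(\sqrt E)$. Since $\partial_s(1/x)=O(1/(xs))$, we conclude that $\partial_sh=O(E/s)$. The Euler--Lagrange equation for $s$ is then
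\be\label{est4}
\dot P+3HP=-\frac{V^2}\rho\,\partial_s\ln V+\frac\rho2\,\partial_sh=-\frac{V^2}{3s\rho}\,(1+O(E)).
\ee

Finally, define the excess $D=\rho^2-V_0^2-P^2$. Using $\rho^2=V^2+\rho^2|v|^2$ with (\ref{est2}) and (\ref{est3}), we find
\be\label{D}
D=V_0^2|q|^2+\rho^2|v_\perp|^2+O(V_0^2\sqrt E/x).
\ee
This gives the first relation in (\ref{reduced}). The second follows from (\ref{est1}) and (\ref{est3}), and the third from (\ref{est4}) and $V_0'=V_0/(3s)$.

\subsubsection{Decay of the transverse motion}

By (\ref{eom}) and the estimates above, the three terms in $D$ evolve as
\be
\begin{aligned}
\partial_t\rho^2&=-6H\rho^2|v|^2,\\
\partial_tV_0^2&=\frac{2V_0^2v_\parallel}{3s}+O(V_0^2E/s),\\
\partial_tP^2&=-6HP^2-\frac{2V_0^2v_\parallel}{3s}+O(V_0^2E/s).
\end{aligned}
\ee
The terms proportional to $v_\parallel/s$ cancel in $\dot D$. Using (\ref{est3}) and $\dot V_0/V_0=O(1/s)$, we obtain
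\be\label{Ddot}
\partial_t\frac D{V_0^2}\le-6H|v_\perp|^2+CH\frac{\sqrt E}x+C\frac Es .
\ee

This damps the transverse velocity. To control the displacement too, let $Q=Q_1e_1+Q_2e_2+Q_4e_4$, where
\be
Q_1=-q_4,\qquad Q_2=q_4^2-q_5,\qquad Q_4=-q_6-q_5Q_1-(q_4+q_5)Q_2 .
\ee
Then $Q=O(|q|)$. By (\ref{sq}), a velocity equal to $Q$ would produce $\dot q=q+O(|q|/x)$ and $\dot x=O(|q|)$. Consequently
\be
K\cdot Q=\frac{|q|^2}{1+|q|^2}+O(|q|/x).
\ee
The virial $J=v\cdot Q$ is $O(|v_\perp||q|)$, and by (\ref{eom}) it obeys
\be
\dot J=v\cdot\dot Q+v\cdot[v,Q]-(1-|v|^2)(3HJ+K\cdot Q).
\ee
The first term is $O(|v_\perp||\dot q|)$, because $\dot Q$ is orthogonal to $e_5$. The second is $O(|v_\perp||q|)$, because $[e_5,Q]$ is a multiple of $e_6$ and so is orthogonal to $v$. Absorbing the cross terms with the inequality $2ab\le\nu a^2+b^2/\nu$ gives
\be\label{Jdot}
\partial_t(HJ)\le H\big(-c|q|^2+C|v_\perp|^2+Cx^{-2}\big).
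\ee

Now set
\be
W=\frac D{V_0^2}+\delta\,HJ+C_0\Big(\frac{L_5}{3s}\Big)^{2/3}.
\ee
For $\delta>0$ small and $C_0$ large, (\ref{D}) gives $cE\le W\le CE$. The last term in $W$ has time derivative $O(E/s)$. Add (\ref{Ddot}) to $\delta$ times (\ref{Jdot}), decreasing $\delta$ if necessary, and absorb $\sqrt E/x$ in the same way as before. The result is
\be
\dot W\le-cHE+CHx^{-2}+CE/s,
\ee
which proves (\ref{lyap}).

\subsubsection{Consequences}

In slow roll $Hs=(54\epsilon)^{-1/2}$, so the bracket in (\ref{lyap}) is positive when $\epsilon$ is small enough. Over $\Delta N$ such e-foldings,
\be
E\le C\big(E_{\rm in}e^{-c\Delta N}+x_{\min}^{-2}\big).
\ee
The valley is thus an attractor, and on it the errors in (\ref{reduced}) are $O(x^{-2})$.

Near the end of inflation $Hs$ is of order one, and (\ref{lyap}) lets $E+x^{-2}$ grow by at most a bounded factor per e-folding. Consider any finite inflating stretch of a solution of (\ref{onefield}). Send $x_{\rm in}\to\infty$ and $E_{\rm in}\to0$, keeping the initial $Hs$ and $\dot s$ fixed. By Gronwall's inequality $E\to0$ uniformly on this stretch, which also keeps $|q|\le1$. By (\ref{reduced}), the full solution converges to the single-field one in the variables $s/s_{\rm in}$ and $t/s_{\rm in}$.

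The same proof applies to the variant of \S\ref{sec:variant}. With the momenta along the fibre and the extra circle set to zero, $v$ lies in the span of $e_2$ and $e_4$. Take $q_5=w_5/x$ and $s=L_4(x^2/2+xq_5)$. Then
\be
\dot s=L_4v_4,\qquad \dot q_5=-v_2+\frac{v_4-q_5v_2}x,\qquad Z=\frac1{L_4}\Big(e_4+\frac{e_2}{x+q_5}\Big),\qquad Q=-q_5e_2 .
\ee
At $q_5=\dot q_5=0$ we have $h=\dot s^2(1+L_2^2/(L_4x)^2)$, and $[v,Q]=0$ identically. Every estimate above holds with $\hat e_5$ replaced by $\hat e_4$, $3s$ by $2s$, and $V_0$ by (\ref{twofifths}). The last term of $W$ becomes $C_0L_4/(2s)$.

\subsection{Bending Modes}\label{sec:bending}

A long brane has light modes that vary along its length. For the $\phi^{2/3}$ model, those polarized in the inflaton direction were studied in \cite{KM}. Here we keep all five polarizations, since their mixing produces an instability. We work to leading order in $1/x$ and in the slow-roll velocity, so the background is a static brane along $\hat e_3$.

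Displace the brane to $\exp(\sigma\hat e_3)\exp\eta(\sigma)$, where $\eta=\sum_{j\ne3}\eta_j\hat e_j$ has period $\ell$. To second order its tangent vector is $\hat e_3+\zeta+\frac12[\zeta,\eta]$, with $\zeta=\eta'+[\hat e_3,\eta]$. The change in length is therefore
\be\label{secondvar}
\begin{aligned}
\delta\ell=\frac12\int_0^\ell d\sigma\Big[&\eta_1'^{\,2}+\eta_2'^{\,2}+f(\eta_1'\eta_2-\eta_2'\eta_1)\\
&+(\eta_4'-m_1\eta_1)^2+(\eta_5'-m_2\eta_2)^2+(\eta_6'-m_4\eta_4)^2\Big],
\end{aligned}
\ee
where
\be
f=\frac{L_3}{L_1L_2},\qquad m_1=\frac{L_4}{L_1L_3},\qquad m_2=\frac{L_5}{L_2L_3},\qquad m_4=\frac{L_6}{L_3L_4}.
\ee

For constant $\eta$, we see that the three modes transverse to the valley have masses $m_1,m_2,m_4$. In the example of \S\ref{sec:numbers} these are at least $1/6$, about ten times $H\approx0.016$.

For a nonzero wavenumber $k\in2\pi\mathbb Z/\ell$, the three squares on the second line vanish for a unique choice of $\eta_4,\eta_5,\eta_6$. Stability is then decided by the first line. For $\eta_1+i\eta_2=e^{ik\sigma}$ it equals $k^2-fk$. Hence (\ref{secondvar}) is positive on all nonconstant modes if and only if $f\ell<2\pi$. A longer brane coils into a helix. The threshold is the familiar first conjugate point of the central geodesic in the Heisenberg group.

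The first line uses only the bracket $[e_1,e_2]=e_3$, so the same criterion holds for the $\phi^{2/5}$ variant and for the model of \cite{SW}. It also holds for (\ref{solmetric}) to leading order in $1/\kappa$. There the only bracket that survives at fixed $f=\kappa/L_z$ is of Heisenberg type, and the brane lies along its center.

\subsection{Moduli-Stabilizing Ingredients}\label{sec:moduli}

A complete model must fix the moduli and cancel the D4-brane charge without spoiling the potential. The condition $V<{\cal U}$ is only an estimate of what this requires. We have not computed the forces from such sources, nor $\alpha'$ and loop corrections, and we do not claim to evade the obstructions of \cite{GurAri,Andriot}.

The main example faces a particular restriction: it admits no O4, O6 or O8 planes. An automorphism of (\ref{alg}) preserves the lower central series. It also preserves the span of $e_2,\dots,e_6$, which consists of the elements that map $[\g,\g]$ into the span of $e_5,e_6$. It is therefore triangular, and its first five diagonal entries have the form $a,b,ab,a^2b,a^3b$. The bracket $[e_2,e_3]=e_5$ forces $b=a^2$, and $[e_3,e_4]=-e_6$ makes the last entry $a^7$. The determinant is $a^{22}>0$.

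By Malcev rigidity, every automorphism of $\Gamma$ extends to $G$ \cite{Rag}. As the manifold is aspherical, every diffeomorphism is homotopic to a map induced by an automorphism, and so preserves orientation. The type IIA orientifold planes require an involution that reverses it. Any negative energy used to stabilize this manifold must have another origin.

The other two examples are free of this restriction. In both, reflection of the $T^3$ fibre is an isometry. The resulting O6-planes extend along all the directions in which the brane moves, which is the symmetric arrangement advocated in \cite{SW}. The Sol example does need a source that holds the shear $\kappa$ at a large value, since the curvature energy favors $\kappa=0$.

\section{Observational Predictions}

The modes transverse to the valleys are heavy, and the DBI sound speed is $c_s^2=1-|v|^2\simeq1-\frac23\epsilon$. The isometry directions and the Wilson line are massless, but they do not enter the potential or carry background momentum. We assume that they do not affect reheating, and use the single-field slow-roll formulas $r=16\epsilon$ and $1-n_s=2\epsilon-d\ln\epsilon/dN$.

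A power law has $\epsilon=p/(4N)$, so that
\be
r=\frac{4p}N,\qquad 1-n_s=\frac{p+2}{2N},\qquad r=\frac{8p}{p+2}(1-n_s).
\ee
The bound (\ref{pbound}) then takes a form independent of $N$. In the asymptotic power-law regime, single-field inflation from a homogeneous brane on a six-dimensional Nil manifold obeys
\be\label{rbound}
r\ \ge\ 1-n_s .
\ee
Our main example saturates this, while the $\phi^{2/3}$ model has $r=2(1-n_s)$.

For the Sol plateau, (\ref{solsr}) gives, in terms of $z$ at horizon exit,
\be
r=\frac{16}N\,\frac{e^{-2z}(\sinh z-z)}{(1-e^{-z})^3},\qquad
1-n_s=\frac r8+\frac1N\Big(2+\frac3{e^z-1}\Big)\frac{\sinh z-z}{\cosh z-1}.
\ee
The resulting values are:
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{$N=50$} & \multicolumn{2}{c}{$N=55$}\\
 & $n_s$ & $r$ & $n_s$ & $r$\\ \hline
$\phi^{2/3}$ \cite{SW} & 0.973 & 0.053 & 0.976 & 0.048\\
$\phi^{2/5}$ valley & 0.976 & 0.032 & 0.978 & 0.029\\
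$\phi^{2/7}$ valley & 0.977 & 0.023 & 0.979 & 0.021\\
Sol plateau, $z=2.5$ & 0.967 & 0.010 & 0.970 & 0.009
\end{tabular}
\end{center}

A nonzero $\Lambda$ gives a correction of order $1/x$. For the $\phi^{2/7}$ potential let $\chi=-\Lambda/V$ at horizon exit. Then $N$ is multiplied by $1-7\chi/6$ and $\epsilon$ by $(1-\chi)^{-2}$. If $\Lambda$ cancels the energy of the brane at its minimum, the example of \S\ref{sec:numbers} has $\chi\approx1/6$. This raises $r$ to about $0.026$ at $N=50$.

The combined CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$ at 95\% confidence. With DESI BAO added, they give $n_s=0.9728\pm0.0029$ and $r<0.035$ \cite{Data}. All three new potentials satisfy the limit on $r$. At $N=50$ the tilt of the $\phi^{2/7}$ model is $1.5\sigma$ above the value with BAO, and $2.8\sigma$ above the value without it. At $N=55$ the plateau lies within $1\sigma$ of both. All three are within reach of experiments with $\sigma(r)\approx10^{-3}$.

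\section{Discussion}

We have found that the smallest asymptotic power from homogeneous brane monodromy on six-dimensional Nil manifolds is $2/7$. The lower bound follows from an estimate on the mean curvature of the wrapped cycle. It is attained by a D4-brane whose length grows as the cube root of the distance it travels, and the DBI dynamics draws the brane onto this trajectory. The flattening uses no backreaction of closed string moduli. The exclusion of the powers (\ref{list}) therefore does not exclude the geometric mechanism of \cite{SW}. A measurement of $r$ well below $1-n_s$ would exclude its power-law regime on all these manifolds at once, while leaving plateaus such as (\ref{solpot}).

The bound does not cover worldvolume flux, inhomogeneous cycles, or trajectories steered by other defects. It would be useful to know how these change it, and whether a Nil manifold that admits an orientifold can give $p<2/5$. The main open problem is to stabilize the moduli on a manifold that carries one of these potentials.

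\end{document}
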